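# An exact left-right measurement of the Sivers amplitude in semi-inclusive deep inelastic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an unweighted left-right asymmetry in semi-inclusive deep inelastic scattering (SIDIS) that is exactly proportional to the Sivers amplitude. It needs one target orientation, tilted slightly out of the transverse plane. The Collins term and all other structure functions cancel, to all twists and to all orders in the angle between the beam and the virtual photon. For a strictly transverse target one other structure function survives, and we bound it sharply by unpolarized quantities. We also derive necessary and sufficient positivity conditions on the twelve structure functions seen with an unpolarized beam. They show that no model-independent analysis of transverse data at one energy can determine the Sivers amplitude. We give the smallest possible worst-case error in closed form, and show that counting attains it up to a relative correction of second order in the angle.

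*Keywords:* left-right asymmetry, Sivers effect, positivity, semi-inclusive deep inelastic scattering

*PACS:* 13.60.Le, 13.85.Ni, 13.87.Fh, 13.88.+e

## 1. Introduction

The large left-right asymmetry found by E704 in $p^\uparrow p\to\pi X$ [1] made transverse spin a central topic of hadron physics. Sivers [2] traced such asymmetries to the parton distribution, and Collins [3] to the fragmentation. In SIDIS the two mechanisms have different azimuthal modulations, which are usually separated by weighting or fitting the data [4].

She, Mao and Ma [5] proposed simply to count hadrons on the two sides of the spin plane. Working at leading twist, they found that the Sivers effect dominates this count. The Collins effect enters at order $\sin^2\theta$, where $\theta$ is the angle between the beam and the virtual photon. Ref. [6] extended the calculation to kaons and to other kinematics, neglecting $\theta$.

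The complete cross section had been given by Diehl and Sapeta [7]. It shows that the Sivers modulation also contains the longitudinal-target function $F_{UL}^{\sin\phi}$, with a coefficient linear in $\sin\theta$. They separated the two by combining data on transverse and longitudinal targets. HERMES applied this method [8], and later included the admixture in the systematic uncertainty of its Sivers amplitudes [4]. Recent calculations find that power-suppressed terms, in particular those with longitudinal photons, can be sizable in SIDIS [9]. Positivity inequalities for the structure functions are known [7,10,11], but to our knowledge the resulting ambiguity of the Sivers amplitude has not been determined.

In this paper we replace the approximate Sivers dominance of Ref. [5] by an identity, Eq. (10), which holds for a plain count on a tilted target. We then determine what is lost without the tilt. Eq. (19) is the sharp error of the count, and Eq. (23) is the smallest error that any analysis can guarantee.

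We assume one-photon exchange without QED radiation, parity conservation, an unpolarized massless beam and a spin-1/2 target. We use neither factorization nor a twist expansion.

## 2. Definition of the asymmetry

We work in the target rest frame with the conventions of Ref. [7]:

$$
\sin\theta=\gamma\sqrt{\frac{1-y-\frac14y^2\gamma^2}{1+\gamma^2}},\qquad
\epsilon=\frac{1-y-\frac14y^2\gamma^2}{1-y+\frac12y^2+\frac14y^2\gamma^2},\qquad
\gamma=\frac{2xM}{Q}. \tag{1}
$$

We take $0<\epsilon<1$, so that $0<\tan\theta\le\gamma$. The $z$ axis is along the photon and the $x$ axis lies in the lepton plane. The hadron has azimuth $\phi$ around the photon, and the target spin has azimuth $\psi$ around the beam. Both are measured from the lepton plane, and the phase space is uniform in both.

Let the polarization have magnitude $P$ and be tilted upstream by an angle $\tau$ from the plane perpendicular to the beam. With $S_L=-S_z$, its components are [7]

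$$
\begin{aligned}
S_x&=P(\cos\tau\cos\theta\cos\psi-\sin\tau\sin\theta),\\
S_y&=P\cos\tau\sin\psi,\\
S_L&=P(\cos\tau\sin\theta\cos\psi+\sin\tau\cos\theta).
\end{aligned} \tag{2}
$$

We choose two angles $0\le\delta<\psi_0<\pi/2$ and round the spin azimuth to a multiple of $\pi/2$:

$$
\phi_0=\begin{cases}
0, & |\psi|<\psi_0-\delta,\\
\pi, & |\psi-\pi|<\psi_0+\delta,\\
\frac{\pi}{2}\,\mathrm{sgn}(\sin\psi), & \text{otherwise}.
\end{cases} \tag{3}
$$

A hadron is counted as right if $\sin(\phi-\phi_0)>0$, and as left otherwise. The dividing plane is thus either the lepton plane or the plane through the photon perpendicular to it. The asymmetry is

$$
A=\frac1P\,\frac{N_{\rm right}-N_{\rm left}}{N_{\rm right}+N_{\rm left}}. \tag{4}
$$

Every event is used, with unit weight. When the target spin is reversed, the same laboratory sectors are kept and the two labels are exchanged.

We fix $x$ and $Q^2$, allow any bin in $z$ and $P_{h\perp}\neq0$, and assume full or corrected azimuthal acceptance.

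## 3. Expressions of the cross sections

Twelve structure functions appear with an unpolarized beam. In the notation of Ref. [12], we abbreviate

$$
\begin{gathered}
T=F_{UU,T},\quad L=F_{UU,L},\quad C=F_{UU}^{\cos\phi},\quad U=T+F_{UU}^{\cos2\phi},\quad V=T-F_{UU}^{\cos2\phi},\\
F_{\rm Siv,T}=F_{UT,T}^{\sin(\phi-\phi_S)},\quad F_{\rm Siv,L}=F_{UT,L}^{\sin(\phi-\phi_S)},\quad
F_{\rm Col}=F_{UT}^{\sin(\phi+\phi_S)},\quad F_{\rm Pre}=F_{UT}^{\sin(3\phi-\phi_S)},\\
G_0=F_{UT}^{\sin\phi_S},\quad G_2=F_{UT}^{\sin(2\phi-\phi_S)},\quad p_1=F_{UL}^{\sin\phi},\quad p_2=F_{UL}^{\sin2\phi}.
\end{gathered}
$$

We also set $F=T+\epsilon L$, $F_{\rm Siv}=F_{\rm Siv,T}+\epsilon F_{\rm Siv,L}$ and $h=\sqrt{2\epsilon(1+\epsilon)}$. The Sivers amplitude is $A_{\rm Siv}=F_{\rm Siv}/F$.

Up to a factor independent of the angles, the exact cross section [7,12] is

$$
\sigma=F+hC\cos\phi+\tfrac{\epsilon}{2}(U-V)\cos2\phi+S_xa_x+S_ya_y+S_La_L, \tag{5}
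$$

where

$$
\begin{aligned}
a_x&=(F_{\rm Siv}+\epsilon F_{\rm Col})\sin\phi+hG_2\sin2\phi+\epsilon F_{\rm Pre}\sin3\phi,\\
a_y&=hG_0-(F_{\rm Siv}-\epsilon F_{\rm Col})\cos\phi-hG_2\cos2\phi-\epsilon F_{\rm Pre}\cos3\phi,\\
a_L&=hp_1\sin\phi+\epsilon p_2\sin2\phi .
\end{aligned} \tag{6}
$$

The label of an event is $\pm\mathrm{sgn}(\sin\phi)$ in the first two sectors of Eq. (3), and $\mp\mathrm{sgn}(\cos\phi)$ in the other two. The only nonzero averages over $\phi$ that occur are

$$
\langle|\sin\phi|\rangle=\langle|\cos\phi|\rangle=\frac2\pi,\qquad
\langle\mathrm{sgn}(\sin\phi)\sin3\phi\rangle=-\langle\mathrm{sgn}(\cos\phi)\cos3\phi\rangle=\frac{2}{3\pi}.
$$

The first two sectors therefore select the odd harmonics of $a_x$ and $a_L$, and the other two select those of $a_y$. The unpolarized $\cos\phi$ term cancels between the last two sectors, which have equal length. Integrating Eq. (2) over the sectors gives

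$$
A=\frac{4}{\pi^2F}\Big[(i_x+i_y)F_{\rm Siv}+(i_x-i_y)\,\epsilon\big(F_{\rm Col}+\tfrac13F_{\rm Pre}\big)+i_L\,hp_1\Big], \tag{7}
$$

with

$$
\begin{aligned}
i_x&=\cos\tau\cos\theta\sin\psi_0\cos\delta+\delta\sin\tau\sin\theta,\\
i_y&=\cos\tau\cos\psi_0\cos\delta,\\
i_L&=\cos\tau\sin\theta\sin\psi_0\cos\delta-\delta\sin\tau\cos\theta .
\end{aligned} \tag{8}
$$

The Collins and pretzelosity terms appear in a single combination, so two free angles suffice to remove all three unwanted functions.

**Tilted target.** The condition $i_L=0$ reads $\delta=\cot\tau\tan\theta\sin\psi_0\cos\delta$. It implies $i_x=\cos\tau\sin\psi_0\cos\delta/\cos\theta$. Requiring also $i_x=i_y$, we find

$$
\tan\psi_0=\cos\theta,\qquad
\frac{\delta}{\cos\delta}=\frac{\cot\tau\,\sin\theta}{\sqrt{1+\cos^2\theta}}. \tag{9}
$$

The function $\delta/\cos\delta$ increases from $0$ to $\infty$ on $[0,\pi/2)$, so the solution is unique. For $\theta\le\tau<\pi/2$ the right side of the second equation is at most $\sin\psi_0$. Hence $\delta<\psi_0$, as Eq. (3) requires. For every such tilt,

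$$
\boxed{\,A=\kappa\,A_{\rm Siv},\qquad
\kappa=\frac{8}{\pi^2}\,\frac{\cos\tau\cos\delta}{\sqrt{1+\cos^2\theta}}\,} \tag{10}
$$

This identity has no remainder, and $\kappa$ is purely kinematical. In a finite bin of $x$ and $Q^2$, one applies Eq. (9) with the $\theta$ of each event. The cancellations remain exact, and $A$ is the yield-weighted mean of $\kappa A_{\rm Siv}$.

**Transverse target.** At $\tau=0$ the coefficient $i_L$ cannot vanish. We take $\delta=0$ and $\tan\psi_0=1/\cos\theta$, which still gives $i_x=i_y$. Then

$$
A=\kappa_0\,\frac{F_{\rm Siv}+\eta p_1}{F},\qquad
\kappa_0=\frac{8}{\pi^2}\frac{\cos\theta}{\sqrt{1+\cos^2\theta}},\qquad
\eta=\tfrac12h\tan\theta . \tag{11}
$$

The Collins term found in Ref. [5] is absent for every $\theta$. What remains is the admixture identified in Ref. [7]. It is also present in the observable of Ref. [5], which equals $(2\sqrt2/\pi)(F_{\rm Siv}+\eta p_1)/F+O(\theta^2)$ by Eq. (5).

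We will need a second count $A_2$ for the transverse target. It uses the same sectors and the label $\mathrm{sgn}\sin(2\phi+\phi_0)$. The first two sectors contribute $(4/\pi^2F)\sin\psi_0(\cos\theta\,hG_2+\sin\theta\,\epsilon p_2)$. The other two contribute $-(4/\pi^2F)\cos\psi_0\,hG_2$. Thus $G_2$ cancels, and

$$
A_2=\kappa_0\,\frac{\epsilon\tan\theta}{2}\,\frac{p_2}{F}. \tag{12}
$$

## 4. Positivity constraints

Let the $X$ axis be along $\mathbf P_{h\perp}$ and let $Y$ be normal to the hadron plane, with $(X,Y,z)$ right-handed. As in Ref. [10], we quantize the target spin along $Y$:

$$
\sigma_Y\chi_\pm=\pm\chi_\pm,\qquad \sigma_z\chi_\pm=\chi_\mp,\qquad \sigma_X\chi_\pm=\pm i\chi_\mp .
$$

Let $J_X$, $J_Y$ and $J_0$ be the two transverse components and the longitudinal component of the current. They map target states to final states with a hadron in the chosen bin. We define

$$
u_\pm=J_X\chi_\pm,\qquad w_\pm=J_0\chi_\pm,\qquad v_\pm=J_Y\chi_\mp .
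$$

The triples $(u_+,v_+,w_+)$ and $(u_-,v_-,w_-)$ have opposite eigenvalues under reflection in the hadron plane, so they lie in orthogonal spaces. Positivity and parity impose nothing else. We call a set of structure functions *admissible* if it comes from two such triples.

Write $\Sigma f=f_++f_-$ and $\Delta f=f_+-f_-$, and take the inner product antilinear in its first argument. The symmetric part of the hadronic tensor is

$$
M_{ab}(\mathbf S)=\mathrm{Re}\sum_\pm\langle J_a\chi_\pm,\,J_b(1+\mathbf S\cdot\boldsymbol\sigma)\chi_\pm\rangle .
$$

Contracting it with the lepton tensor gives

$$
\sigma=\tfrac12(M_{XX}+M_{YY})+\epsilon M_{00}+\tfrac\epsilon2(M_{XX}-M_{YY})\cos2\phi-\epsilon M_{XY}\sin2\phi+h(M_{X0}\cos\phi-M_{Y0}\sin\phi).
$$

We insert $S_X=S_x\cos\phi+S_y\sin\phi$ and $S_Y=S_y\cos\phi-S_x\sin\phi$, and compare with Eq. (5). The result is

$$
\begin{aligned}
&U=\Sigma\|u\|^2,\qquad V=\Sigma\|v\|^2,\qquad L=\Sigma\|w\|^2,\qquad C=\Sigma\,\mathrm{Re}\langle u,w\rangle,\\
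&p_2=\Sigma\,\mathrm{Re}\langle u,v\rangle,\qquad m_2\equiv F_{\rm Col}+F_{\rm Pre}=\Delta\,\mathrm{Im}\langle u,v\rangle,\\
&p_1=\Sigma\,\mathrm{Re}\langle w,v\rangle,\qquad m_1\equiv G_0+G_2=\Delta\,\mathrm{Im}\langle w,v\rangle,\\
&\alpha\equiv b-F_{\rm Siv,T}=\Delta\|u\|^2,\qquad \beta\equiv b+F_{\rm Siv,T}=\Delta\|v\|^2,\\
&d\equiv G_0-G_2=\Delta\,\mathrm{Re}\langle u,w\rangle,\qquad F_{\rm Siv,L}=-\Delta\|w\|^2,
\end{aligned} \tag{13}
$$

where $b=F_{\rm Col}-F_{\rm Pre}$. We collect these in three matrices,

$$
K=\begin{pmatrix}U&C\\C&L\end{pmatrix},\qquad
K'=\begin{pmatrix}\alpha&d\\d&-F_{\rm Siv,L}\end{pmatrix},\qquad
B=\begin{pmatrix}p_2&m_2\\p_1&m_1\end{pmatrix}. \tag{14}
$$

In the order $(X,0,Y)$ the tensor is then

$$
M(\mathbf S)=\begin{pmatrix}K+S_YK'&-B\mathbf s\\-(B\mathbf s)^T&V-S_Y\beta\end{pmatrix},\qquad \mathbf s=(S_L,S_X)^T. \tag{15}
$$

*The twelve structure functions are admissible if and only if*

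$$
|\beta|\le V,\qquad K\pm K'\succeq0,\qquad
(1-s^2)\,BB^T\preceq(V-s\beta)(K+sK')\quad\text{for all }|s|\le1, \tag{16}
$$

where $\succeq0$ means positive semidefinite.

To prove this, set $S_Y=s$ and maximize the off-diagonal term of Eq. (15) over the direction of $\mathbf s$, at fixed $|\mathbf s|^2=1-s^2$. This shows that Eq. (16) is equivalent to $M(\mathbf S)\succeq0$ for all unit vectors $\mathbf S$. The latter condition is necessary, because $M$ is the real part of a Gram matrix.

Sufficiency is not automatic, since positivity on product states is in general weaker than full positivity [11]. We use Woronowicz's theorem [13] in the following form. A Hermitian operator on $\mathbb C^2\otimes\mathbb C^3$ that is nonnegative on product vectors equals $\mathcal P+\mathcal Q^\Gamma$, where $\mathcal P,\mathcal Q\succeq0$ and $\Gamma$ transposes the second factor.

Define $\mathcal O$ by $M(\mathbf S)=\mathrm{Tr}_{\rm spin}[(1+\mathbf S\cdot\boldsymbol\sigma)\mathcal O]$. If $M(\mathbf S)\succeq0$ for all unit $\mathbf S$, then $\mathcal O$ is nonnegative on product vectors. Since $M$ is symmetric, $\mathcal O^\Gamma=\mathcal O$. The theorem therefore gives

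$$
\mathcal O=\tfrac12(\mathcal W+\mathcal W^\Gamma),\qquad \mathcal W=\mathcal P+\mathcal Q\succeq0 .
$$

The reflection $\sigma_Y\otimes\mathrm{diag}(1,1,-1)$ leaves $\mathcal O$ invariant and commutes with $\Gamma$, so we may average $\mathcal W$ over it. Then $\mathcal W$ consists of two positive $3\times3$ blocks. These are the Gram matrices of two triples that reproduce $M$, which completes the proof.

## 5. Bounds for a transverse target

We now set $\tau=0$ and regard $U,V,L,C$ as known. We assume $U>0$, $V>0$ and

$$
D\equiv L-C^2/U>0 . \tag{17}
$$

**Error of the count.** Eq. (13) and the Cauchy–Schwarz inequality give

$$
|p_1|\le\sqrt{LV},\qquad |F_{\rm Siv,L}|\le L,\qquad |p_1-(C/U)p_2|\le\sqrt{DV}. \tag{18}
$$

The last bound uses $\Sigma\|w-(C/U)u\|^2=D$. With $R=L/T$ and $V\le2T$, Eq. (11) yields

$$
\left|\frac{A}{\kappa_0}-A_{\rm Siv}\right|\le\frac{\eta\sqrt{LV}}{F}
\le\tan\theta\,\frac{\sqrt{\epsilon(1+\epsilon)R}}{1+\epsilon R}
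\le\frac{\sqrt{1+\epsilon}}{2}\tan\theta . \tag{19}
$$

For the transverse-photon part, which contains the Sivers function at leading power, we obtain

$$
\left|\frac{A}{\kappa_0}-\frac{F_{\rm Siv,T}}{F}\right|\le\frac{\epsilon L+\eta\sqrt{LV}}{F}. \tag{20}
$$

The first bound in Eq. (19) and the bound in Eq. (20) are sharp for all $U,V,L,C$. To see this, let the $+$ triple vanish and take $w_-=\sqrt{L/V}\,v_-$. A vector $u_-$ with the required $U$ and $C$ exists because $C^2\le UL$.

Eq. (20) turns the power counting of Ref. [5] into a precise statement. Wherever the unpolarized ratio $R$ is $O(1/Q^2)$, so is the sum of all other contributions to the count.

The second count improves the bound when $C\ne0$. By Eqs. (12) and (18),

$$
\left|\frac{1}{\kappa_0}\Big(A-\frac{hC}{\epsilon U}A_2\Big)-A_{\rm Siv}\right|\le\frac{\eta\sqrt{DV}}{F}. \tag{21}
$$

**Error of an arbitrary analysis.** Suppose that the whole distribution in $\phi$ and $\psi$ is known exactly. By Eqs. (2) and (6), its spin dependence determines the following six quantities and nothing else:

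$$
F_{\rm Pre},\quad G_0,\quad G_2,\quad p_2,\quad X_0=F_{\rm Siv}+\eta p_1,\quad Y_0=F_{\rm Siv}-\epsilon F_{\rm Col}.
$$

For a trial value $t$ of $F_{\rm Siv}$ we have $p_1=(X_0-t)/\eta$ and $m_2=(t-Y_0)/\epsilon+F_{\rm Pre}$. The values allowed by the data are exactly those for which Eq. (16) holds for some $F_{\rm Siv,L}$. In particular, setting $s=0$ requires

$$
H(t)\equiv K-\frac{B(t)B(t)^T}{V}\succeq0 . \tag{22}
$$

This says that $\|K^{-1/2}B(t)\|\le\sqrt V$ in operator norm. Since $B(t)$ is affine in $t$, the solutions form a closed bounded interval $I$.

We bound its length by the symmetrization argument used in optimal recovery [14]. If $t_1,t_2\in I$ and $t=(t_1-t_2)/2$, the triangle inequality shows that

$$
\tfrac12[B(t_1)-B(t_2)]=\begin{pmatrix}0&t/\epsilon\\-t/\eta&0\end{pmatrix}
$$

obeys the same norm bound. This matrix is $B(t)$ for vanishing spin data. The bound requires

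$$
\Big(U-\frac{t^2}{\epsilon^2V}\Big)\Big(L-\frac{t^2}{\eta^2V}\Big)\ge C^2,
$$

with both factors nonnegative. Equivalently $|t|\le t_*$, where

$$
\boxed{\,t_*^2=\frac V2\Big[\epsilon^2U+\eta^2L-\sqrt{(\epsilon^2U-\eta^2L)^2+4\epsilon^2\eta^2C^2}\,\Big]\,} \tag{23}
$$

The midpoint of $I$ is therefore always within $t_*$ of $F_{\rm Siv}$. For vanishing spin data, $I=[-t_*,t_*]$.

**Attainment.** We now construct amplitudes that realize an endpoint $t$ of $I$, where $\det H=0$. Assume $H_{11}>0$, put $\tilde v_\pm=\mp iv_\pm$, and set

$$
w=ku+gv+g'\tilde v,\qquad k=\frac{H_{12}}{H_{11}},\qquad g=\frac{p_1-kp_2}{V},\qquad g'=\frac{m_1-km_2}{V}. \tag{24}
$$

Choose $u_\pm$ and $v_\pm$ with

$$
\|u_\pm\|^2=\frac{U\pm\alpha}{2},\qquad \|v_\pm\|^2=\frac{V\pm\beta}{2},\qquad
\langle u_\pm,v_\pm\rangle=\frac{p_2\pm r\pm im_2}{2},
$$

where the real numbers $\alpha,\beta,r$ are still to be fixed. Such vectors exist if

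$$
|\alpha|\le U,\qquad|\beta|\le V,\qquad(p_2\pm r)^2+m_2^2\le(U\pm\alpha)(V\pm\beta). \tag{25}
$$

In the real inner product $\Sigma\,\mathrm{Re}\langle\cdot,\cdot\rangle$, the vectors $v$ and $\tilde v$ are orthogonal and have squared norm $V$. Their products with $u$ are $p_2$ and $m_2$. Eq. (24) then reproduces $p_1$, $m_1$ and $C$, and it reproduces $L$ because $\det H=0$.

Three conditions from Eq. (13) remain:

$$
\alpha+\beta=2b,\qquad k\alpha+gr=d,\qquad
\tfrac12(\beta-\alpha)-\epsilon\big[k^2\alpha+2kgr+(g^2+g'^2)\beta\big]=t .
$$

Here $b=m_2-2F_{\rm Pre}$. When the denominators are nonzero, the solution is

$$
\beta=\frac{t+(1-2\epsilon k^2)b+2\epsilon kd}{1-\epsilon(k^2+g^2+g'^2)},\qquad
\alpha=2b-\beta,\qquad r=\frac{d-k\alpha}{g}. \tag{26}
$$

The endpoint is thus attained whenever these values satisfy Eq. (25). If both endpoints are attained, direct sums of the two sets of amplitudes fill the whole interval.

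Eq. (25) holds for sufficiently small $\theta$ and spin data, provided $\epsilon(C^2/U^2+D/V)\neq1$. Indeed, let $\theta$ and the six measured quantities tend to zero. Since $|p_1|\le\sqrt{LV}$ on $I$, we have $t,m_2,b\to0$. Then $H_{11}\to U$, and $\det H=0$ gives $p_1^2\to DV$. Hence $k\to C/U$, $g^2\to D/V$ and $g'\to0$. Eq. (26) now gives $\alpha,\beta,r\to0$, and Eq. (25) follows.

In this regime $I$ is *exactly* the set of Sivers values compatible with the data. In particular, there are two admissible tensors with $F_{\rm Siv}=\pm t_*$ that give identical cross sections on a transverse target. Any weighting, fit or nonlinear analysis errs by at least $t_*$ on one of them. The smallest worst-case error on $A_{\rm Siv}$ is therefore $t_*/F$.

For $C=0$ and $\eta^2L\le\epsilon^2U$, Eq. (23) gives $t_*=\eta\sqrt{LV}$, so the single count $A$ is exactly optimal. For general $C$,

$$
t_*=\eta\sqrt{DV}\left[1-\frac{\eta^2C^2}{2\epsilon^2U^2}+O(\eta^4)\right]. \tag{27}
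$$

The two counts in Eq. (21) are thus optimal up to a relative correction of order $\theta^2$.

A tilt removes this ambiguity, but it does not separate $F_{\rm Siv,T}$ from $F_{\rm Siv,L}$. For example, take $C=0$, $F_{\rm Siv,T}=f$ and $F_{\rm Siv,L}=-f/\epsilon$, with all other spin functions zero. This satisfies Eq. (16) for $|f|\le\min(U,V,\epsilon L)$, and it shows no spin dependence for any orientation. The separation needs the usual second beam energy [7].

## 6. Numerical calculations

Table 1 evaluates the closed formulas at the mean HERMES and 12 GeV JLab kinematics quoted in Refs. [5,6]. For the two rows with a given $R$ we take $C=0$ and $U=V=T$. These values of $R$ are illustrative.

**Table 1.** Parameters of the counts, and worst-case errors on $A_{\rm Siv}$.

| | HERMES | JLab |
|---|---|---|
| $x,\ y,\ Q^2/\mathrm{GeV}^2$ | 0.09, 0.54, 2.41 | 0.23, 0.57, 2.5 |
| $\sin\theta$ | 0.073 | 0.171 |
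| $\epsilon$ | 0.757 | 0.708 |
| **Tilted target, $\tau=15^\circ$** | | |
| $\psi_0$ | $44.9^\circ$ | $44.6^\circ$ |
| $\delta$ | $10.9^\circ$ | $23.9^\circ$ |
| $\kappa$ | 0.54 | 0.51 |
| Error from other structure functions | 0 | 0 |
| **Transverse target** | | |
| $\kappa_0$ | 0.57 | 0.57 |
| $t_*/F$ for $R=0.1$ | 0.018 | 0.040 |
| $t_*/F$ for $R=0.3$ | 0.027 | 0.061 |
| Last bound of Eq. (19), any $R$ | 0.049 | 0.114 |

In all four cases with a given $R$, Eq. (26) gives $r=0$ and $|\alpha|,|\beta|<0.25\,T$, while $|m_2|<0.11\,T$. Eq. (25) is satisfied, so these entries are the exact optimal errors. They are comparable to measured Sivers amplitudes, which are typically a few percent [4].

The actual admixture can be much smaller than the worst case. HERMES measured $hp_1/F\approx0.030$ for $\pi^+$ on a proton [8], which corresponds to $\eta p_1/F\approx0.001$. Even this is the larger correction to the observable of Ref. [5]. The Collins term there has the coefficient $\frac38\sin^2\theta\approx0.002$, and would need an amplitude near $0.5$ to match it. Eq. (10) requires no such measurement, for any hadron, target or bin.

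The cost of exactness is statistical. For small asymmetries and $N$ events, the error of Eq. (10) is $1/(\kappa P\sqrt N)$. This is 1.3 to 1.4 times the error $\sqrt2/(P\sqrt N)$ of an uncorrected weighted moment.

## 7. Conclusion

The left-right count proposed in Ref. [5] can be made an exact measurement of the Sivers amplitude. It is enough to tilt the target spin by at least the angle between the beam and the photon, and to place the sector boundaries according to Eq. (9). All other structure functions then cancel in a single run, without weights and without any assumption about twist.

With a strictly transverse target, the Collins term can still be cancelled exactly, but an ambiguity remains that no reanalysis of the same data can remove. Under the conditions of Section 5, its worst-case size is given by Eq. (23), and counting attains this limit exactly or up to a relative correction of order $\theta^2$. The limit refers to what follows from positivity and parity. A dynamical model or a separate longitudinal measurement can reduce it, while radiative and acceptance corrections must be applied as in any analysis.

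Since the statistical cost is modest, we suggest that future SIDIS experiments consider a tilted target spin.
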